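# How many adjoints? A sharp form of the Ando–Blumberg–Gepner functor formalism

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every presentable ∞-category C and every map of spaces f, the maximal string of adjoints through the pullback functor f\* on C-valued local systems has 3 terms, has 5 terms, or is infinite in both directions. If C is compactly generated, the functor f^! exists for all proper maps if and only if C is stable, and a single map suffices as a test. For arbitrary C, the existence of f^! forces C to be fibred, with stable fibres, over a countably semiadditive ∞-category. This fibration need not split as a product.

## 1. Introduction

Let C be a presentable ∞-category, and write C^X = Fun(X,C) for a space X. A map f: X → Y gives adjoint functors f_! ⊣ f\* ⊣ f_\*.

For symmetric monoidal C, the main theorem of Ando, Blumberg and Gepner [ABG, Theorem 1.1] organizes these functors into a sheaf. It also supplies a right adjoint f^! to f_\* when f is *proper*, meaning that its homotopy fibres are compact. The construction of f^! in [ABG, §5] assumes that C is compactly generated and stable. Some hypothesis is needed, since f^! does not exist for S⁰ → ∗ when C is the ∞-category of spaces.

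Say that C **satisfies (ABG)** if f^! exists for every proper map. Call a space X **C-proper** if lim_X: C^X → C preserves colimits. Since f_\* is computed fibrewise, (ABG) says that all compact spaces are C-proper. We ask how far the string of adjoints continues, and which C satisfy (ABG).

### Previous results

*Sufficient conditions.* Stable categories satisfy (ABG). The formula f_\* ≃ f_!(D ⊗ −) goes back to Klein [K]. Cnossen [Cn] developed it as twisted ambidexterity, for symmetric monoidal coefficients over any ∞-topos. A second source of examples is ambidexterity, where f_! ≃ f_\* [HL, BM].

*Necessary conditions.* Groth and Shulman [GS] show that stability is equivalent to the commutation of colimits with limits over all homotopy finite *categories*. Their proof uses fibres of morphisms, which are not limits over spaces. They also show that f_\* preserves colimits if and only if f_! is a right adjoint.

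*Further adjoints.* Balmer, Dell'Ambrogio and Sanders [BDS] prove a 3–5–∞ trichotomy for coproduct-preserving tensor functors between rigidly-compactly generated triangulated categories. Categories of local systems are generally not rigid, even for spectra. Klein [K] shows that a finitely dominated space with finite dualizing spectrum is a Poincaré space. In six-functor formalisms, dualizable dualizing objects of suave maps are invertible; see [HM, §4.5] and [LV, §2].

### New results

The first theorem assumes no stability, compact generation, monoidal structure or projection formula, and it puts no condition on the map.

**Theorem A.** *Let C be presentable and let f: X → Y be a map of spaces. The maximal string of adjoints through f\* has 3 terms, has 5 terms, or is infinite in both directions. More precisely:*

1. *The functor f^! exists if and only if f_! has a left adjoint L. In that case there is a family D = (D_x)_{x∈X} of colimit-preserving endofunctors of C with f_\* ≃ f_!D and L ≃ Df\*. It commutes with every colimit-preserving endofunctor of C. If C is presentably monoidal, then D ≃ − ⊗ D(1).*
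2. *When (1) applies, the following are equivalent: f^! has a right adjoint; L has a left adjoint; D is an equivalence; the string is infinite in both directions.*

The first sentence of (1) is the result of [GS] recalled above. Theorem A′ in §2.4 proves the trichotomy over any ∞-topos, for adjoints compatible with base change.

In a semiadditive category we write ⊕ for coproducts, including infinite ones. Let T be the shift on ⊕_ℕ c. It kills summand 0 and maps summand n+1 identically to summand n. Put

  Pc = eq(id, T: ⊕_ℕ c ⇉ ⊕_ℕ c).

Call X a **test space** if it has at least two components and one of its fundamental groups contains an infinite finitely generated subgroup. The simplest example is S¹₊ = S¹ ⊔ ∗.

**Theorem B.** *Let C be presentable, and suppose some test space is C-proper. Then C is semiadditive, and C is stable if and only if P = 0.*

*Consequently, suppose that C is additive, or that filtered colimits in C are left exact (for example, that C is compactly generated). Then the following are equivalent:*

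1. *C satisfies (ABG);*
2. *f^! exists for a single map X → ∗ with X a test space;*
3. *C is stable.*

Among compact spaces, test spaces are exactly those for which (2) implies (3). Indeed, every connected space is proper for the poset {0<1}. Every space with finitely many components and finite fundamental groups is proper for the ordinary category of ℚ-vector spaces.

Without a hypothesis on C there is a structure theorem. Call a pointed category *countably semiadditive* if the canonical map from each countable coproduct to the corresponding product is an equivalence.

**Theorem C.** *Let C be presentable and suppose that S¹₊ is C-proper, as holds under (ABG). Let B ⊂ C be the full subcategory of objects c for which ⊕_ℕ c → ∏_ℕ c is an equivalence. Then:*

1. *B is countably semiadditive;*
2. *there is a functor U: C → B that is both left and right adjoint to the inclusion;*
3. *U is a cartesian and cocartesian fibration with stable fibres.*

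*In particular, C is stable if and only if B = 0. If C is an n-category with n finite, then C = B.*

**Corollary D.** *An ordinary presentable category satisfies (ABG) if and only if it is enriched in posets with countable joins, with composition preserving these joins in each variable.*

**Proposition E.** *There is a presentably symmetric monoidal ∞-category that satisfies (ABG) and is not the product of a stable category and a countably semiadditive one.*

Thus (ABG) is completely characterized for compactly generated categories, additive categories and ordinary categories. In full generality Theorem C is a necessary condition. We do not classify the countably semiadditive ∞-categories that satisfy (ABG).

## 2. The trichotomy

### 2.1 Kernels

Let E = Fun^L(C,C) be the presentable ∞-category of colimit-preserving endofunctors. The category C^X is both the limit and the colimit in Pr^L of the constant X-diagram at C. Hence there is an equivalence

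  Fun^L(C^X, C^Y) ≃ E^{X×Y},  Φ ↦ ((x,y) ↦ y\*Φx_!).

We call the image of Φ its *kernel*. Interchanging the two variables gives its *transposed kernel*.

Postcomposition with g\* restricts the kernel along g in the target variable. Precomposition with g_! restricts it in the source variable. Passing to left adjoints, postcomposition with g_! and precomposition with g\* are the left Kan extensions in those variables.

Write X(x,x′) for the space of paths from x to x′. An endofunctor F ∈ E, acting pointwise on C^X, has kernel Δ_!F = X(x,x′) ⊗ F, which is equivalent to its transpose. Put I_X = Δ_!(id).

**Lemma 1.** *The functor f_\* preserves colimits if and only if f_! has a left adjoint L. In that case the kernel K of f_\* is the transposed kernel of L, and K∘F ≃ F∘K naturally in F ∈ E.*

*Proof.* For K ∈ E^{X×Y}, let R_K: C^X → C^Y have kernel K, and let L_K: C^Y → C^X have transposed kernel K.

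- A map ε: (1×f)\*K → I_X can be read as f\*R_K → id or as L_K f_! → id.
- A map η: I_Y → (f×1)_!K can be read as id → R_K f\* or as id → f_!L_K.

Consider two conditions on (K, ε, η).

(i) For all K′, the map ε induces an equivalence Map(K′,K) ≃ Map((1×f)\*K′, I_X).

(ii) The following composite is an equivalence:

  (1×f)\*I_Y → (1×f)\*(f×1)_!K ≃ (f×1)_!(1×f)\*K → (f×1)_!I_X.

In the first reading, this composite is the triangle map φ: f\* → f\*R_K f\* → f\*. In the second it is f_! → f_!L_K f_! → f_!. In both readings the middle equivalence is the mate of the commutation of restrictions in the two variables.

The unit and counit of an adjunction f\* ⊣ R_K satisfy (i) and (ii). Conversely, assume (i) and (ii). Replacing η by (R_K φ⁻¹)∘η makes φ the identity, which is one triangle identity. Under (i), the other triangle map R_K → R_K f\*R_K → R_K then corresponds to ε, so it is also the identity. Thus f\* ⊣ R_K.

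The same argument with composition reversed shows that L_K ⊣ f_! if and only if there exist ε and η satisfying (i) and (ii). This proves the assertions about L.

Finally, the two adjunctions give

  Map(R_{K′}, f_\*F) ≃ Map(f\*R_{K′}, F),  Map(L_{K′}, FL) ≃ Map(L_{K′}f_!, F).

So K∘F and F∘K both represent the functor K′ ↦ Map((1×f)\*K′, Δ_!F). ∎

### 2.2 Proof of Theorem A(1)

By the adjoint functor theorem, f^! exists exactly when f_\* preserves colimits. So Lemma 1 gives the first sentence. Assume that f_\* preserves colimits.

For a local system of spaces W on Y, the canonical map

  W ⊗ f_\*M → f_\*(f\*W ⊗ M)

is an equivalence. Indeed, its value at y is W_y ⊗ lim_{X_y} M → lim_{X_y}(W_y ⊗ M). This is also the value at y of the map for the constant system W_y, and that map is an equivalence because f_\* preserves colimits.

Let D ∈ E^X be the kernel of colim_Y∘f_\*, so that colim_Y f_\* ≃ colim_X D. Put W^y = Y(−,y). Naturally in y and M,

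  (f_\*M)_y ≃ colim_Y(W^y ⊗ f_\*M) ≃ colim_Y f_\*(f\*W^y ⊗ M) ≃ colim_X(f\*W^y ⊗ DM) ≃ (f_!DM)_y.

Thus f_\* ≃ f_!D, and K(x,y) ≃ Y(fx,y) ⊗ D_x. This is also the transposed kernel of Df\*, so L ≃ Df\*.

Taking the colimit over y in K∘F ≃ F∘K gives

  D_x F ≃ F D_x, naturally in x ∈ X and F ∈ E.  (1)

If C is presentably monoidal, take F = c ⊗ − and evaluate at the unit. This gives Dc ≃ c ⊗ D(1), naturally in c. ∎

### 2.3 Proof of Theorem A(2)

Let D^R be the family of right adjoints of the D_x. Then f^! ≃ D^R f\*.

Suppose f^! has a right adjoint. Evaluating on constant diagrams shows that each D_x^R preserves colimits. Taking right adjoints in L ≃ Df\* gives

  f_! ≃ f_\*D^R ≃ f_!DD^R.

Precompose with x_! and take the colimit over Y, to obtain id ≃ D_x D_x^R. By (1) with F = D_x^R, also id ≃ D_x^R D_x. So D is an equivalence.

Suppose L ≃ Df\* has a left adjoint. Evaluating on constant diagrams shows that each D_x preserves limits, so it has a left adjoint D_x^L ∈ E. Taking left adjoints in f_\* ≃ f_!D gives f\* ≃ D^L Df\*. Hence id ≃ D_x^L D_x, and (1) again shows that D is an equivalence.

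If D is an equivalence, then D^{n+1}f\* ⊣ f_!D^{−n} ⊣ D^n f\* for all n ∈ ℤ. The remaining implications are immediate. ∎

**Examples.** All three lengths occur when C is the derived ∞-category of 𝔽₂. The map ℕ → ∗ gives length 3, and S¹ → ∗ gives an infinite string. The map S¹∨S¹ → ∗ gives length 5: an invertible D would be a shift, forcing the Betti numbers (1,2) to be symmetric.

Theorem A does not reduce to the fibres of f. Let C be the derived ∞-category of ℚ and take f: ∗ → K(ℚ,2). Then f^! exists, because the fibre Bℚ has finite-dimensional rational homology. But Bℚ is not C-proper, because ℚ is not a finitely generated group. So the theorem gives f_\* ≃ f_!D also for maps that are not twisted ambidextrous in the sense of [Cn].

### 2.4 Over an ∞-topos

Let 𝒳 be an ∞-topos. Let M: 𝒳^op → Pr^L be a functor whose restrictions g\* have left adjoints g_! satisfying the Beck–Chevalley condition. An example is the functor M(V) = C ⊗ 𝒳_{/V} of [ABG].

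For f: A → A′ in 𝒳, the base changes of f\* form a natural transformation of functors on (𝒳_{/A′})^op. Its adjoints in the 2-category of such functors are the *adjoints compatible with base change*.

**Theorem A′.** *The maximal string of such adjoints through f\* has 3 terms, has 5 terms, or is infinite in both directions.*

*Proof.* Passing to the slice, assume that A′ is terminal. Put M^A = M(A×−). Call a natural transformation *cocontinuous* if it has a right adjoint. Equivalently, it preserves colimits levelwise and commutes with all g_!. Let E(A) be the category of cocontinuous endomorphisms of the restriction of M to 𝒳_{/A}. We need two facts.

(a) The assignment G ↦ Gf\* identifies endomorphisms of this restriction with transformations M → M^A. This follows from the adjunction between 𝒳_{/A} and 𝒳. Moreover, G has a right (or left) adjoint if and only if Gf\* does. For the nontrivial direction, write G_V = γ_V\*∘(Gf\*)_V, where γ_V: V → A×V is the graph of V → A. The naturality squares of the graphs are cartesian, so the functors γ_V\* commute with all g_! and g_\*.

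(b) Cocontinuous transformations Φ: M^A → M^{A″} correspond to cocontinuous transformations K: M → M^{A×A″}, hence to objects of E(A×A″). The correspondence is given by K = Φ^A Δ_! f\* and Φ = f_!Δ\*K^A, where Δ is the diagonal of A. These are mutually inverse by Beck–Chevalley.

By these formulas, postcomposition with f\* and precomposition with f_! restrict kernels along the projections, as in §2.1. The proof of Lemma 1 uses only this description and its consequence for left adjoints. It therefore applies here. It shows that f_\* is cocontinuous if and only if f_! has a left adjoint L. In that case f_\* ≃ f_!D and L ≃ Df\* for one kernel D ∈ E(A).

Apply the last assertion of Lemma 1 over 𝒳_{/A}, to the base change A×A → A, and restrict to the diagonal. This gives DF ≃ FD for every F ∈ E(A).

If f^! ≃ D^R f\* has a right adjoint, then D^R ∈ E(A) by (a). The equivalence f_! ≃ f_!DD^R gives DD^R ≃ id by (b). If L has a left adjoint, then D has a left adjoint D^L by (a), and f\* ≃ D^L Df\* gives D^L D ≃ id. In either case D is invertible, because it commutes with all of E(A). We then obtain the infinite string of §2.3. ∎

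Compatibility with base change cannot be dropped for general ∞-topoi. Let 𝒳 be the arrow category of spaces and let C be pointed spaces. Restriction to the object (∅ → ∗) is the target functor Fun(Δ¹,C) → C. It lies in a string of exactly seven adjoints, running from the cofibre functor to the fibre functor.

## 3. Stability from a single space

The plan is to show that the counit of the adjunction with lim_X is objectwise null. This makes the identity functor a retract of a suspension, which forces stability.

**Lemma 2.** *Retracts of C-proper spaces are C-proper. If S⁰ is C-proper, then C is semiadditive.*

*Proof.* If r: X → X′ is a retraction, then lim_{X′} is a retract of lim_X∘r\*. This proves the first assertion.

If the product functor C×C → C preserves colimits, then a×b ≃ (a×∅) ⊔ (∅×b). Taking a = b = ∗ shows that C is pointed. The same formula then says that a ⊔ b → a×b is an equivalence. ∎

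**Lemma 3.** *Let C be semiadditive. If C is additive, or its filtered colimits are left exact, then P = 0.*

*Proof.* In the additive case Pc = fib(1−T). The map 1−T has inverse ΣTⁿ, which is a finite sum on each summand.

In the other case, Pc is the filtered colimit of the equalizers of id and T on the finite sums b = c^{⊕n}. The map induced by T on such an equalizer is an equivalence. So the equalizer is unchanged when b is replaced by the limit of the tower ⋯ → b → b with maps T. This limit is zero, since T is nilpotent on b. ∎

**Lemma 4.** *In a presentable semiadditive category, let N be an endomorphism of Z = ⊕_g Z_g. Suppose that each N|Z_g factors through a finite subsum, and that for each g the map Nⁿ|Z_g is null for large n. Then there is a map Φ: Z → ⊕_ℕ Z with pr₀Φ ≃ id and TΦ ≃ ΦN.*

*Proof.* On Z_g, define Φ as the finite sum Σ_n ι_n Nⁿ, where ι_n is the inclusion of the n-th summand. Both homotopies can be checked on each Z_g, where they are identities between finite sums. ∎

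Now let X be C-proper. Lemma 1 for X → ∗ supplies D ∈ E^X and maps

  ε_{x,y}: D_x → X(x,y) ⊗ id,  η: id → colim_x D_x.

The first is natural in (x,y) ∈ X×X. For each y, the composite

  id → colim_x D_x → colim_x X(x,y) ⊗ id ≃ id  (2)

is an equivalence.

**Lemma 5.** *Suppose C is semiadditive with P = 0. Suppose X is connected and π₁X contains an infinite finitely generated subgroup H. Then each ε_{x,y} is null as a morphism of E.*

*Proof.* Put Z = X(x,y) ⊗ id. Then Z = ⊕_{h∈J} Z_h, where J = π₀X(x,y) is a free π₁(X,y)-set. Each s ∈ π₁(X,y) acts on Z and carries Z_h to Z_{sh}. Write ε = ε_{x,y}. Since D_x does not depend on y, naturality in y gives sε ≃ ε.

Choose a finite symmetric generating set S of H, and join h ∈ J to sh for each s ∈ S. Each component of this graph is infinite and locally finite. Choose a rooted spanning tree in each component.

Call a vertex *big* if it has infinitely many descendants. Roots are big, and every big vertex has a big child. Define σ(h) to be a chosen big child of h if h is big, and the parent of h otherwise.

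For each g, the equation σⁿ(h) = g has only finitely many solutions (n,h). To see this, note that an orbit moves towards the root until it meets a big vertex, and then moves away from the root through big vertices forever. In particular, it never repeats a vertex. If g is not big, an orbit through g starts in the finite subtree below g. If g is big, such an orbit starts on the path from the root to g, or in one of the finitely many finite subtrees attached to that path.

Choose s_h ∈ S with h = s_h σ(h). Let e_s be the projector of Z onto the sum of those Z_h with s_h = s, and put

  N = Σ_{s∈S} e_s∘s.

Then Nε ≃ Σ_s e_s ε ≃ ε. Moreover, N|Z_g factors through the sum of the Z_h with σ(h) = g. By the previous paragraph, Lemma 4 applies in E.

It follows that TΦε ≃ ΦNε ≃ Φε. So in Fun(C,C) the map Φε factors through the pointwise equalizer P∘Z = 0. Hence ε ≃ pr₀Φε is null. ∎

**Lemma 6.** *Let α: F → F′ be a map of diagrams in a presentable semiadditive category. If α is objectwise null, then it factors, as a map of diagrams, through ΣΩF′.*

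*Proof.* For an object b, let Č(b) be the Čech nerve of 0 → b, so that Č_n(b) = (Ωb)ⁿ. The map from its 1-skeleton to Č(b) is, in degree n, the canonical map from the n-fold coproduct of Ωb to the n-fold product. This is an equivalence. Hence |Č(b)| ≃ ΣΩb, naturally in b.

The simplicial space Map(a,Č(b)) is the Čech nerve of the zero map ∗ → Map(a,b). Its realization is therefore the null component Map₀(a,b). So the inclusion of this component factors, naturally in a and b, as

  Map₀(a,b) → Map(a,ΣΩb) → Map(a,b).

By hypothesis, Map(−,F) → Map(−,F′) lands in the subfunctor Map₀(−,F′). The Yoneda lemma gives the required factorization. ∎

The next lemma uses the symmetry of S¹∧S¹, in the spirit of Campion's twisted-trivial braidings [Ca].

**Lemma 7.** *Let C be pointed and presentable. If id_C is a retract of ΣG for some G ∈ E, then C is stable.*

*Proof.* Every F ∈ E commutes with Σ through an equivalence κ^F: ΣF ≃ FΣ. It is natural in F and compatible with composition. For F = Σ it is the twist τ of S¹∧S¹.

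Choose α: id → GΣ and β: GΣ → id with βα ≃ id. Their existence shows that Σ is faithful on the homotopy category.

To see that Σ is full, take g: Σa → Σb and put g′ = β_b∘G(g)∘α_a. Naturality of κ, together with the formula κ^{GΣ}_a = G(τ_a)∘κ^G_{Σa}, gives

  Σg′ ≃ β_{Σb} ∘ G(τ_b∘Σg∘τ_a⁻¹) ∘ α_{Σa}.

The twist of S¹∧S¹ is homotopic to the reflection of the outer circle. This reflection commutes with Σg = S¹∧g. Hence

  Σg′ ≃ β_{Σb} ∘ GΣ(g) ∘ α_{Σa} ≃ g,

by naturality of α.

Thus Σ is fully faithful on the homotopy category, so the unit id → ΩΣ is an equivalence. The counit is then an equivalence on suspensions and on their retracts, hence on all objects. So Σ is invertible, and C is stable [HA, 1.4.2.27]. ∎

**Proof of Theorem B.** A test space retracts onto S⁰ and onto each of its components. By Lemma 2, C is semiadditive, and there is a connected C-proper space X whose fundamental group is as in Lemma 5.

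If C is stable, then P = 0 by Lemma 3.

Conversely, suppose P = 0 and fix y ∈ X. Put Z_x = X(x,y) ⊗ id. By Lemmas 5 and 6, applied in E, the map of X-diagrams ε_{−,y}: D → Z factors through ΣΩZ, where Ω is formed in E. So the equivalence (2) factors through Σ(colim_x ΩZ_x). By Lemma 7, C is stable.

For the list of equivalent conditions, (1) implies (2) because S¹₊ is compact. What we have just proved, together with Lemma 3, shows that (2) implies (3). Finally, (3) implies (1) because finite limits commute with colimits in a stable category, and compact spaces are retracts of finite ones. ∎

## 4. Proof of Theorem C

By Lemma 2, C is semiadditive and S¹ is C-proper. Let p: S¹ → ∗ be the projection, and let 0: ∗ → S¹ be the base point.

**Step 1. The functor Dc = (⊕_ℤ c)^{hℤ} is an equivalence.**

The family of Theorem A for p is D_x = p_\*x_!. The shear automorphism of S¹×S¹ over the first factor carries the diagonal to S¹×{0}. So this family is constant, with value p_\*0_! = D.

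Theorem A gives p_\* ≃ Dp_!. Precomposing with 0_\* shows that D has a right inverse.

It also gives p\*D ⊣ p_!, so p_! ≃ D^R p_\*, where D^R is right adjoint to D. Precomposing with 0_! gives id ≃ D^R D. Hence D is an equivalence.

**Step 2. Cutting ℤ into two rays.**

Put V = ⊕_ℕ c. Let j: Pc → V be the canonical map, and put q_c = pr₀∘j: Pc → c.

The object Dc is the equalizer of the identity and the shift on ⊕_ℤ c. Write the source of these maps as V×_c V, using the coordinates ≤ 0 and the coordinates ≥ 0. Write the target as V×V, using the coordinates ≤ −1 and the coordinates ≥ 0. The two maps become (T, id) and (id, T). Since limits commute with limits,

  Dc ≃ Pc ×_c Pc,  (3)

naturally in c, where both maps to c are q_c. In particular, the diagonal δ: P → D has a retraction.

**Step 3. A retract of the identity.**

Put U = PD⁻¹ and i = δD⁻¹: U → id. There is a map r: id → U with ri ≃ id. As a retract of the identity, U preserves limits and colimits.

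Put u = ir. By naturality, both U(u_c) and u_{Uc} are homotopic to r_c u_c i_c ≃ id. Hence Ui, iU, Ur and rU are equivalences. By [HTT, 5.2.7.4] and its dual, U is both left and right adjoint to the inclusion of its essential image B′.

So B′ is presentable and closed under limits and colimits in C. Step 1 applies to B′, so D restricts to an equivalence of B′.

For b ∈ B′ we have Db ∈ B′, so δ_b ≃ i_{Db} is an equivalence. By (3), this says that q_b is a monomorphism. It also shows that P restricts to an equivalence of B′.

**Step 4. The map q is an equivalence on B′.**

Let b ∈ B′ and V = ⊕_ℕ b. Lemma 4, with Z = V and N = T, gives a map Φ: V → ⊕_ℕ V. The composite Φj is invariant under the outer shift, so it lifts to PV. Therefore j ≃ pr₀Φj factors through q_V: PV → V.

Since P preserves limits on B′, the map q_{Pb}: PPb → Pb is obtained from q_V by taking equalizers. Since q_V is a monomorphism, q_{Pb} is the pullback of q_V along j.

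By the factorization above, q_{Pb} has a section. It is also a monomorphism, so it is an equivalence. Every object of B′ has the form Pb, which proves the claim.

**Step 5. B′ is countably semiadditive, and B′ = B.**

By Step 4 there is a natural map d = jq⁻¹: b → ⊕_ℕ b on B′. All its components are homotopic to the identity. For a sequence (b_n) in B′, consider

  ∏_n b_n → ⊕_m ∏_n b_n → ⊕_m b_m,

where the first map is d and the second is ⊕pr_m. This is inverse to the canonical map ⊕b_n → ∏b_n. One composite is checked on the factors of the product. The other is checked on the summands of the coproduct, using the naturality of d.

In particular B′ ⊂ B. Conversely, if c ∈ B, the diagonal c → ∏_ℕ c ≃ ⊕_ℕ c is shift-invariant and so gives a section of q_c. Then c is a retract of Pc ≃ UDc ∈ B′, so c ∈ B′. This proves parts (1) and (2).

**Step 6. The fibres of U are stable.**

The functor U commutes with P, and Ui is an equivalence. So P(i_c) is a map between objects of B that U inverts, and it is therefore an equivalence. Together with Step 4, this identifies q: P → id with i: U → id. Formula (3) becomes

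  Dc ≃ Uc ×_c Uc.  (4)

Let C_b be the fibre of U over b ∈ B. The two adjunctions show that b is a zero object of C_b. Pullbacks in C_b are computed in C, since U preserves them.

By (4), UD ≃ U. So D is an equivalence over B, and it induces an equivalence of each C_b. Again by (4), this equivalence is the loop functor of C_b. Hence C_b is stable [HA, 1.4.2.27].

Finally, a cartesian lift of b′ → Uc is b′ ×_{Uc} c → c, formed using r. A cocartesian lift of Uc → b′ is c → c ⊔_{Uc} b′, formed using i. This proves part (3).

If B = 0, then C is a single fibre and is stable. If C is stable, then P = 0 by Lemma 3, so B = 0. The last assertion of the theorem holds because a stable ∞-category with uniformly truncated mapping spaces is zero. ∎

## 5. Unstable coefficients

**Proof of Corollary D.** Suppose the ordinary category C satisfies (ABG). By Theorem C it is countably semiadditive. So countable families of parallel morphisms have sums, and composition preserves these sums in each variable.

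Let ω be the sum of a countably infinite family of identity maps. Since ℕ×ℕ ≅ ℕ, we have ω² = ω.

Consider (2) for X = S¹. The family D is constant and C is ordinary, so colim_x D_x ≅ D. The second map in (2) is then the composite D → ⊕_ℤ id → id, whose last arrow is the fold map. By shift invariance, all components of D → ⊕_ℤ id equal one map e. So the composite is ωe. Thus ω is an idempotent split epimorphism, and ω = id.

It follows that the sum of any nonempty countable constant family is its common value. Define g ≤ h to mean g+h = h. This is a partial order in which countable sums are joins.

Conversely, suppose C has such an enrichment. Countable coproducts are products, because id = ⋁ι_n pr_n. If a countable group acts on an object, then both its invariants and its coinvariants split the idempotent ⋁g. Hence lim_X ≅ colim_X whenever π₀X and all fundamental groups of X are countable. This includes all compact X. ∎

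**Proof of Proposition E.** Let ℒ be the presentable category of posets with countable joins and maps preserving them. Let C → ℒ be the Grothendieck construction of the functor b ↦ Fun(b,Sp), with functoriality by left Kan extension. Its objects are pairs (b,M) with M: b → Sp.

We use the following result [GHN, Theorem 10.3]. A cartesian and cocartesian fibration with presentable base and fibres has presentable total category, provided its contravariant classifying functor takes κ-filtered colimits to limits for some regular cardinal κ. Here κ = ℵ₁ works, so C is presentable.

Colimits in C are computed by taking the colimit in the base, pushing forward, and taking the colimit in the fibre. Limits are computed dually. So a functor between such fibrations preserves colimits if it satisfies three conditions:

- it covers a colimit-preserving functor;
- it preserves colimits in each fibre;
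- it preserves cocartesian edges.

*Monoidal structure.* The tensor product of ℒ classifies maps that preserve countable joins in each variable. Let μ: b×b′ → b⊗b′ be the universal such map. The functor b ↦ Fun(b,Sp) is lax symmetric monoidal, so C is symmetric monoidal with

  (b,M) ⊗ (b′,M′) = (b⊗b′, μ_!(M ⊠ M′)).

By the criterion above, this tensor product preserves colimits in each variable.

*C satisfies (ABG).* Let X be compact, and let (b_x,M_x) be an X-diagram in C. Its limit is

  (lim b, lim_x j_x\*M_x),

where j_x: lim b → b_x is the projection.

The map j_x has a left adjoint k_x. It sends v to ⋁_{g∈π₁(X,x)} gv on the component of x, and to the least element on the other components. This formula is natural in the diagram b. Hence j_x\* ≃ (k_x)_!, and for each map of diagrams φ: b → b′ the Beck–Chevalley map

  (lim φ)_! j_x\* → j′_x\* (φ_x)_!

is an equivalence.

Limits over X in stable presentable categories commute with colimits and with colimit-preserving functors. So lim_X: C^X → C preserves fibrewise colimits and cocartesian edges. It covers a colimit-preserving functor, by Corollary D applied to ℒ. Hence X is C-proper.

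*C is not a product.* Let c = ({0<1}, M), where M(0) = 0 and M(1) is the sphere spectrum 𝕊. The formula for limits gives Ωc = (0, ΩM(0)) = 0. If C were the product of a stable category and a countably semiadditive one, c would therefore lie in the second factor.

However, ⊕_ℕ c and ∏_ℕ c both lie over the power set of ℕ. Their values at its top element are ⊕_ℕ 𝕊 and ∏_ℕ 𝕊, and these spectra are not equivalent. ∎
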